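\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\QC}{\mathbf{QC}}
\newcommand{\lot}{\mathbf{lot}}
\newcommand{\pslot}{\mathbf{pslot}}
\newcommand{\srep}{\mathbf{srep}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ctr}{ctr}
\DeclareMathOperator{\Ad}{Ad}

\title{Reconstruction of Unitary and Mixed Supermaps\\ without Channel-State Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wilson and Chiribella defined holes in symmetric monoidal categories, called polyslots, and showed that they reconstruct the finite-dimensional quantum supermaps. We extend the reconstruction to Hilbert spaces of any dimension, with any number of parties. On channels, every locally-applicable transformation acts on each party as a comb, with no assumption of linearity or continuity. On both channels and unitaries, polyslots are in bijection with the processes satisfying an explicit list of linear constraints. On unitaries they also coincide with the path-contraction supermaps, as Wilson and Chiribella conjectured. The unitary results follow from a theorem on arbitrary symmetric monoidal groupoids: a slot becomes a comb when two idle wires are placed beside it. This property characterises slots on path-contraction groupoids. Idle wires cannot always be avoided there, which corrects the earlier characterisation. As an application, every two-party unitary polyslot, in any dimension, is a direct sum of two causally ordered circuits.
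\end{abstract}

\section{Introduction}

Circuits with holes arise wherever processes are themselves subject to transformation. They appear as supermaps and combs in quantum information \cite{CDP08,CDP09}, as process matrices and the quantum switch in the study of causal order \cite{OCB,CDPV}, and as optics in programming \cite{Riley}. The usual definition of a quantum supermap passes through Choi operators, which ties it to finite dimension.

One can instead define a hole by what it commutes with. Wilson, Chiribella and Kissinger \cite{WCK} introduced \emph{locally-applicable transformations}, later identified with strong natural transformations \cite{HW}, and proved that on finite-dimensional channels these are the usual supermaps. Wilson and Chiribella \cite{WC} strengthened them to \emph{polyslots}. These form a polycategory $\pslot[\bC]$, which contains the polycategory $\srep[\bC]$ of maps acting on each party as a comb. The main results of \cite{WC} are that polyslots on finite-dimensional unitaries and channels are the usual supermaps, and the statement that $\pslot[\bG]=\srep[\bG]$ for every path-contraction groupoid $\bG$.

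The most general representation theorem we know of since then is the Yoneda lemma of Wilson, Hefford and Hoffreumon \cite{WHH1}; see also \cite{WHH2}. It assumes channel-state duality, and so excludes infinite-dimensional quantum theory. Its authors describe the relations between the infinite-dimensional proposals \cite{CTU,GCB,WCK,WC} as unexplored. Among those proposals, Chiribella, Toigo and Umanit\`a \cite{CTU} obtain a comb decomposition for one party on separable spaces, after assuming linearity, complete positivity and normality. We address three questions.
\begin{itemize}
\item What are the slots on a general reversible theory?
\item Is every path-contraction supermap on infinite-dimensional unitaries a polyslot, as conjectured in the Summary of \cite{WC}?
\item What, concretely, are the multi-party supermaps on infinite-dimensional channels and unitaries?
\end{itemize}

Our first result needs no contraction structure in one direction, and is an exact characterisation on path-contraction groupoids.

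\begin{main}
On any symmetric monoidal groupoid, if $S:[A,A']\to[B,B']$ is a slot then $1_{A\otimes A'}\otimes S$ is a comb. On a path-contraction groupoid the converse holds for every locally-applicable $S$, and the polyslots are exactly the locally-applicable transformations which preserve the product $\alpha\beta^{-1}\gamma$ in each argument.
\end{main}

The idle wires are needed: we give two path-contraction groupoids with $\pslot[\bG]\neq\srep[\bG]$. The general statement in \cite{WC} therefore requires an extra hypothesis, although its consequences for unitaries are correct. Our second result proves the conjecture and treats the mixed case. Let $\bU$ and $\QC$ denote the unitaries and the channels between Hilbert spaces of arbitrary dimension.

\begin{main}
The polyslots on $\bU$, the single-party representable supermaps on $\bU$ and the path-contraction supermaps on $\bU$ coincide. On $\QC$, every locally-applicable transformation is single-party representable, so that
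\[ \lot[\QC]=\pslot[\QC]=\srep[\QC]. \]
\end{main}

Our third result describes all of these supermaps without Choi operators.

\begin{main}
Evaluation on swaps is a bijection from the polyslots $[A_1,A_1']\dots[A_n,A_n']\to[B,B']$ on $\QC$ to the channels
\[ W:B\otimes A_1'\otimes\dots\otimes A_n'\to B'\otimes A_1\otimes\dots\otimes A_n \]
with the following property. For every non-empty set $J$ of parties, the marginal of $W(\rho\otimes\tau_1\otimes\dots\otimes\tau_n)$ on $\bigotimes_{j\in J}A_j$ vanishes whenever $\Tr\tau_j=0$ for all $j\in J$. The polyslots on $\bU$ correspond in the same way to the unitaries whose channels have this property.
\end{main}

As an application we extend to arbitrary dimension the decomposition of two-party unitary supermaps found in \cite{BLO,YQSM}.

\section{Preliminary Material}

\paragraph{Conventions}
Throughout, $\bC$ is a symmetric monoidal category and $AX$ means $A\otimes X$. We suppress associators. Where the wiring is clear we also suppress identities and reorderings of wires. The swap is $\sigma=\sigma_{A,A'}:AA'\to A'A$. When a hole of type $[A,A']$ acts on $\phi:AX\to A'X'$, we call $[X,X']$ the \emph{environment}. Thus $\sigma$ is a possible argument, with environment $[A',A]$.

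\paragraph{Combs}
A \emph{comb} $K:[A,A']\to[B,B']$ is a family of functions of the form
\[ K(\phi)=(v\otimes 1_{X'})(1_M\otimes\phi)(u\otimes 1_X),\qquad u:B\to MA,\quad v:MA'\to B', \]
where the \emph{memory} $M$ and the morphisms $u,v$ belong to $\bC$. Combs are closed under composition, and combs acting on different wires commute. A morphism $BA'\to B'A$ is \emph{no-pathing} if it equals $K(\sigma)$ for some comb $K$. The question of when $K(\sigma)$ determines $K$ was studied by Hefford and Comfort \cite{HC}.

\paragraph{Locally-applicable transformations and polyslots}
The following definitions are from \cite{WCK,WC}.

\begin{definition}
A \emph{locally-applicable transformation} $S:[A,A']\to[B,B']$ is a family of functions $\bC(AX,A'X')\to\bC(BX,B'X')$, indexed by $X,X'$, which commutes with every comb $[X,X']\to[Y,Y']$ applied to the environment. It is a \emph{slot} if $S(T(\phi))=T(S(\phi))$ for every locally-applicable $T:[C,C']\to[D,D']$ and every $\phi:ACX\to A'C'X'$.
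\end{definition}

In particular $S(\phi\otimes f)=S(\phi)\otimes f$ for any morphism $f$ adjoined to the environment. We write $1_E\otimes S$ for the transformation $\phi\mapsto 1_E\otimes S(\phi)$, of type $[A,A']\to[EB,EB']$.

A family of type $[A_1,A_1']\dots[A_n,A_n']\to[B,B']$ sends morphisms $\phi_i:A_iX_i\to A_i'X_i'$ to a morphism $BX_1\dots X_n\to B'X_1'\dots X_n'$. Fixing all arguments but one gives a \emph{restriction}, whose target includes the environments of the fixed arguments.

\begin{definition}
Such a family is \emph{locally applicable}, a \emph{polyslot}, or \emph{single-party representable} if all its restrictions are, respectively, locally applicable, slots, or combs. Its \emph{internal process} is
\[ W_S:=S(\sigma,\dots,\sigma):BA_1'\dots A_n'\to B'A_1\dots A_n . \]
\end{definition}

Every comb is a slot, so $\srep[\bC]\subseteq\pslot[\bC]\subseteq\lot[\bC]$. Composition is that of \cite{WC}, and our equalities between these constructions are equalities of their sets of morphisms.

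\paragraph{Path contraction}
In a path-contraction category \cite{WC}, an output wire of a no-pathing morphism can be joined to its input wire. We use only one consequence of the axioms: for a comb $K$ with source $[A,A]$, the contraction of $K(\sigma)$ is $K(1_A)$.

Call a category \emph{weakly cancellative} if $f\otimes 1_A=g\otimes 1_A$ implies $f=g$ for all $f,g:XA\to Y$. Every path-contraction category is weakly cancellative. Indeed, take the two combs with $u=1_{XA}$ and with $v=f$ or $v=g$. If $f\otimes1_A=g\otimes1_A$ they agree on $\sigma$, hence on $1_A$, and so $f=g$.

\paragraph{Quantum theory}
Hilbert spaces are complex and non-zero. The morphisms of $\bU$ are the unitary operators. Those of $\QC$ are the completely positive (CP) trace-preserving maps between spaces of trace-class operators. We write $\Ad_V(\rho)=V\rho V^\dagger$. All statements about $\bU$ and $\QC$ below remain true, with the same proofs, if every space is required to be separable, or if every space is required to be finite-dimensional.

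A channel $W:BA'\to B'A$ is \emph{semicausal} if $\Tr_{B'}\circ W=\Lambda\otimes\Tr_{A'}$ for some channel $\Lambda:B\to A$. No-pathing channels are semicausal. The converse is due to Eggeling, Schlingemann and Werner \cite{ESW}; see \cite{HaCa} for separable spaces.

\begin{lemma}\label{lem:semi}
A semicausal channel is no-pathing in $\QC$. A unitary $U$ for which $\Ad_U$ is semicausal is no-pathing in $\bU$.
\end{lemma}
\begin{proof}
See Appendix \ref{app:semi}.
\end{proof}

\section{The Need for Idle Wires}\label{sec:need}

We begin with two slots which are not combs. Both live on symmetric monoidal groupoids of finite-dimensional unitaries. These embed in a compact closed category, so they are path-contraction groupoids \cite{WC}.

Suppose that $S$ is locally applicable and that $K=1_E\otimes S$ is a comb. For any locally-applicable $T$ acting on other wires,
\begin{equation}\label{eq:stable}
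1_E\otimes S(T(\phi))=K(T(\phi))=T(K(\phi))=1_E\otimes T(S(\phi)).
\end{equation}
Among unitaries the factor $1_E$ can be cancelled, so $S$ is then a slot.

\paragraph{Problem 1: A missing memory}
Let $\bG$ contain the systems of $n$ qubits for $n\neq1$, and all unitaries between them. Let $A$ be two qubits and $B$ three. Then $S(\phi)=1_{\mathbb C^2}\otimes\phi$ is a locally-applicable transformation $[A,A]\to[B,B]$. It is a slot, because $1_A\otimes S$ is a comb with a memory of three qubits. It is not a comb, because no object $M$ satisfies $B\cong MA$.

\paragraph{Problem 2: A missing gate}
Let $\bG$ contain the systems of $n\geq0$ bits. Its morphisms are the permutations of $\{0,1\}^n$, required to be even when $n\geq3$. A permutation tensored with an idle bit is even. Hence $\bG$ is closed under tensor products and contains all wire permutations.

The Toffoli gate $t$ on three bits is a transposition, so it is not in $\bG$. Conjugation preserves parity, however, so $S(\phi)=(t\otimes1)\phi(t\otimes1)$ is a locally-applicable transformation $[3,3]\to[3,3]$. With one idle bit it becomes the comb with $u=v=1\otimes t$, so it is a slot. If $S$ were a comb its memory would be trivial, and $v\phi u=t\phi t$ would hold for every even permutation $\phi$ of eight points. Then $v=u^{-1}$, and $ut$ would centralise the alternating group. This forces $u=t$, which is not in $\bG$.

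\medskip
The argument in \cite{WC} that slots are combs uses transformations which branch on whether their argument is no-pathing. Their local applicability relies on the branch being unchanged when an idle wire is added. In Problem 1 this fails, since $1_A\otimes W_S$ is no-pathing and $W_S$ is not. The next section uses transformations which do not branch.

\section{Characterisation of Polyslots on Groupoids}

Let $\bG$ be a symmetric monoidal groupoid. Three morphisms with the same source and target have a \emph{ternary product} $\alpha\beta^{-1}\gamma$. Every comb preserves it, because the inner copies of $u$ and $v$ cancel:
\begin{equation}\label{eq:tern}
K(\alpha\beta^{-1}\gamma)=K(\alpha)K(\beta)^{-1}K(\gamma).
\end{equation}

We use this product to do the work of a contraction. Take $\omega:HA'\to H'A$ and $\phi:AX\to A'X'$, and put $s=1_{H'}\otimes\sigma_{A,A}\otimes1_X$ and $s'=1_H\otimes\sigma_{A',A'}\otimes1_{X'}$. We can feed $\phi$ into $\omega$, run the two in parallel, or feed $\omega$ into $\phi$:
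\[ Z_1=(\omega\otimes1_{A'X'})\,s'\,(1_{HA'}\otimes\phi),\qquad Z_2=\omega\otimes\phi,\qquad Z_3=(1_{H'A}\otimes\phi)\,s\,(\omega\otimes1_{AX}). \]
Each has type $HA'AX\to H'AA'X'$, and their ternary product is
\begin{equation}\label{eq:Z}
Z(\omega,\phi):=Z_1Z_2^{-1}Z_3=(\omega\otimes1_{A'X'})\,s'\,(\omega^{-1}\otimes\phi)\,s\,(\omega\otimes1_{AX}).
\end{equation}
For $\psi:HX\to H'X'$, let $\psi^\sharp:HA'AX\to H'AA'X'$ act as $\psi$ on the two outer wires and as the swap on the two inner wires.

\begin{lemma}\label{lem:Z}
\begin{enumerate}
\item[(a)] For fixed $\omega$, the map $\phi\mapsto Z(\omega,\phi)$ is a comb.
\item[(b)] For fixed $\phi$, the map $T_\phi:\omega\mapsto Z(\omega,\phi)$ is a locally-applicable transformation $[A',A]\to[A'AX,AA'X']$, with environment $[H,H']$.
\item[(c)] $Z(\sigma,\phi)=\phi^\sharp$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) In the last expression of \eqref{eq:Z}, $\phi$ occurs once and nothing else acts on $X$ or $X'$. This is a comb with memory $H'A$.

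(b) Each $Z_k$ is a comb in $\omega$, so it commutes with any comb on $[H,H']$. By \eqref{eq:tern}, so does their ternary product.

(c) Label the input wires $(h,p,q,x)$ and the output wires of $\phi$ as $(h',x')$. The five factors in \eqref{eq:Z} act in turn as
\[ (h,p,q,x)\to(p,h,q,x)\to(p,q,h,x)\to(q,p,h',x')\to(q,h',p,x')\to(h',q,p,x'). \]
Thus $\phi$ is applied to $(h,x)$, and $p,q$ are exchanged.
\end{proof}

The next lemma lets us remove idle wires from an equation.

\begin{lemma}\label{lem:cancel}
Let $\bG$ be weakly cancellative. Suppose there are a locally-applicable $S:[A,A']\to[B,B']$ and a morphism $\phi:AX\to A'X'$. If $f,g:BX\to Y$ satisfy $1_{AA'}\otimes f=1_{AA'}\otimes g$, then $f=g$.
\end{lemma}
\begin{proof}
Let $l$ be an automorphism of an object which has $BX$ as a tensor factor, and suppose $1_{AX}\otimes l=1$. Then $\phi\otimes l=\phi\otimes1$, and applying $S$ gives $S(\phi)\otimes l=S(\phi)\otimes1$. Since $S(\phi)$ is invertible, $1_{BX}\otimes l=1$. Weak cancellation gives $l=1$.

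Now put $k=g^{-1}f$. The object $AXAX\cong AXA'X'$ has $AA'$ as a factor, so $1_{AXAX}\otimes k=1$. Apply the first paragraph to $l=1_{AX}\otimes k$, and then to $l=k$.
\end{proof}

\begin{theorem}\label{thm:groupoid}
For a locally-applicable transformation $S:[A,A']\to[B,B']$ on a symmetric monoidal groupoid $\bG$, consider the following conditions.
\begin{enumerate}
\item[(i)] $S$ is a slot.
\item[(ii)] $S$ preserves ternary products.
\item[(iii)] $S(\phi)^\sharp=Z(W_S,\phi)$ for all $\phi$.
\item[(iv)] $1_{AA'}\otimes S$ is a comb.
\end{enumerate}
Each of (i) and (ii) implies (iii), and (iii) implies (iv). If $\bG$ is weakly cancellative, and in particular if it is a path-contraction groupoid, all four are equivalent. In that case a slot is determined by $W_S$, and is a comb if and only if $W_S$ is no-pathing.
\end{theorem}
\begin{proof}
Local applicability and Lemma \ref{lem:Z}(c) give
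\[ S(\phi)^\sharp=S(\phi^\sharp)=S(Z(\sigma,\phi)). \]
Assume (i). Let $S$ act on the first factors of $\sigma:AA'\to A'A$ and let $T_\phi$ act on the second. Then $S(T_\phi(\sigma))=T_\phi(S(\sigma))=Z(W_S,\phi)$, which is (iii).

Assume (ii). Each $Z_k(-,\phi)$ is a comb on the environment of $S$, so $S(Z_k(\sigma,\phi))=Z_k(W_S,\phi)$. Taking ternary products gives (iii).

Assume (iii). Up to wire permutations, $S(\phi)^\sharp$ is $1_{AA'}\otimes S(\phi)$. So (iv) follows from Lemma \ref{lem:Z}(a).

Now let $\bG$ be weakly cancellative and assume (iv). By \eqref{eq:stable} and \eqref{eq:tern}, the equations required for (i) and (ii) hold after tensoring with $1_{AA'}$. Lemma \ref{lem:cancel} removes this factor. For (i) it is applied with the morphism $T(\phi)$ in place of $\phi$.

By (iii) and Lemma \ref{lem:cancel}, two slots with the same internal process are equal. In particular, if $W_S=K(\sigma)$ for a comb $K$, then $S=K$. Conversely, the internal process of a comb is no-pathing by definition.
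\end{proof}

Applying Theorem \ref{thm:groupoid} to restrictions proves Theorem A. It also supplies the missing hypothesis.

\begin{corollary}\label{cor:stable}
Let $\bG$ be weakly cancellative. Suppose that $W:BA'\to B'A$ is no-pathing whenever some $1_E\otimes W:(EB)A'\to(EB')A$ is no-pathing. Then $\pslot[\bG]=\srep[\bG]$.
\end{corollary}
\begin{proof}
For a slot $S$, condition (iv) shows that $1_{AA'}\otimes W_S$ is no-pathing. Hence $W_S$ is no-pathing and $S$ is a comb.
\end{proof}

\section{Characterisation of Polyslots on Unitaries}

Call a transformation on $\bU$ \emph{linear} if every finite relation $\sum_kc_k\phi_k=0$ between unitaries, with $c_k\in\mathbb C$, implies $\sum_kc_kS(\phi_k)=0$. No continuity is required. That linear maps preserving unitaries have multiplicative structure goes back to Russo and Dye \cite{RD}. Here one qubit of environment gives a direct argument.

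\begin{theorem}\label{thm:unitary}
A locally-applicable transformation $S:[A,A']\to[B,B']$ on $\bU$ is a comb if and only if it is linear, if and only if it is a slot.
\end{theorem}
\begin{proof}
Combs are linear. Suppose that $S$ is linear. Take unitaries $\alpha,\beta,\gamma:AX\to A'X'$ and put $\theta=\alpha\beta^\dagger\gamma$. The block matrix
\[ \chi=\frac1{\sqrt2}\begin{pmatrix}\beta&\gamma\\ \alpha&-\theta\end{pmatrix}
=\begin{pmatrix}\beta&0\\0&\alpha\end{pmatrix}\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}\begin{pmatrix}1&0\\0&\beta^\dagger\gamma\end{pmatrix} \]
is a unitary $AX\mathbb C^2\to A'X'\mathbb C^2$. Each matrix unit is a linear combination of Pauli matrices $w$, and $S(\phi\otimes w)=S(\phi)\otimes w$. By linearity, $S$ therefore acts on $\chi$ entry by entry. Since $S(\chi)$ is unitary its two block columns are orthogonal:
\[ S(\beta)^\dagger S(\gamma)-S(\alpha)^\dagger S(\theta)=0. \]
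Thus $S(\theta)=S(\alpha)S(\beta)^\dagger S(\gamma)$. The groupoid $\bU$ is weakly cancellative, so $S$ is a slot by Theorem \ref{thm:groupoid}.

It remains to check the hypothesis of Corollary \ref{cor:stable}. If $1_E\otimes W$ is no-pathing, its channel is semicausal. Preparing a fixed state on $E$ shows that $\Ad_W$ is semicausal. Then $W$ is no-pathing by Lemma \ref{lem:semi}.
\end{proof}

The contraction used in \cite{WC} is a limit of partial sums over an orthonormal basis,
\[ \ctr_{A'}(T)=\sum_i\langle i|T|i\rangle_{A'}, \]
defined when the limit exists. On a non-separable space we use the net of finite partial sums. A \emph{path-contraction supermap} is a locally-applicable transformation of the form
\begin{equation}\label{eq:pc}
S(\phi_1,\dots,\phi_n)=\ctr_{A_n'}\cdots\ctr_{A_1'}\big[(\phi_1\otimes\dots\otimes\phi_n)W\big]
\end{equation}
for a fixed unitary $W$, with the contractions taken in any order. The following result holds whether the limits are read weakly or strongly, and also if only one order of contraction is required.

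\begin{corollary}\label{cor:pc}
The path-contraction supermaps on $\bU$ are exactly the morphisms of $\pslot[\bU]=\srep[\bU]$. Each satisfies \eqref{eq:pc} with $W=W_S$.
\end{corollary}
\begin{proof}
Each $\ctr$ is linear on its domain. The restrictions of \eqref{eq:pc} are therefore linear, and are combs by Theorem \ref{thm:unitary}. This is the conjectured inclusion.

The other inclusion is in \cite{WC} for separable spaces, and we recall the reason. For a comb $K$, the partial sums of $\ctr_{A'}[\phi K(\sigma)]$ are $vP\phi u$, where $P$ projects onto finitely many basis vectors of $A'$. They converge strongly to $K(\phi)$. For a single-party representable $S$, each contraction in \eqref{eq:pc} thus replaces one swap in $S(\sigma,\dots,\sigma)$ by the corresponding $\phi_i$.
\end{proof}

\section{Characterisation of Polyslots on Channels}

The finite-dimensional proof in \cite{WCK} obtains convexity from classical control, extends the transformation to CP maps, and then teleports its argument into the environment. The first two steps adapt to any dimension.

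\begin{lemma}\label{lem:ext}
A locally-applicable transformation $S:[A,A']\to[B,B']$ on $\QC$ extends to a family $\hat S$ which sends CP maps to CP maps, is additive and positively homogeneous, and commutes with all combs of CP maps on the environment.
\end{lemma}
\begin{proof}
See Appendix \ref{app:ext}.
\end{proof}

Teleportation is available only on finite-dimensional subspaces. Let $P$ project onto the span of orthonormal vectors $a_1,\dots,a_r\in A$, and put $\Omega=\sum_ia_i\otimes|i\rangle\in A\otimes\mathbb C^r$. For a CP map $\cF:AX\to A'X'$, define a CP comb $L_{\cF,P}:[A',A]\to[X,X']$ as follows. Its first half prepares $\Omega$, applies $\cF$ to $AX$, sends $A'$ into the hole, and keeps $X'\mathbb C^r$ as memory. Its second half applies $\langle\Omega|\cdot|\Omega\rangle$ to $\mathbb C^r$ and the system $A$ returned by the hole. Then
\begin{equation}\label{eq:tele}
L_{\cF,P}(\sigma)=\cF\Ad_P .
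\end{equation}
A comb $K$ of channels acts on CP maps by its defining formula. As $P$ increases through the finite-rank projections,
\begin{equation}\label{eq:lim}
K(\cF\Ad_P)(\rho)\to K(\cF)(\rho)\quad\text{in trace norm.}
\end{equation}
We do not yet know \eqref{eq:lim} for $\hat S$. The proof below replaces it by an operator inequality.

\begin{theorem}\label{thm:channels}
Every locally-applicable transformation $S:[A,A']\to[B,B']$ on $\QC$ is a comb, and is determined by $W_S$. Consequently $\lot[\QC]=\pslot[\QC]=\srep[\QC]$.
\end{theorem}
\begin{proof}
We first show that $W_S$ is semicausal. For an operator $0\leq e\leq1$ on $A$ and a state $\tau$ on $A'$, put $\cF_{e,\tau}(\eta)=\Tr(e\eta)\tau$. This map arises from $\sigma$ by preparing $\tau$ and applying the effect $e$ in the environment. For a fixed state $\rho$ on $B$, Lemma \ref{lem:ext} gives
\[ p(e,\tau):=\Tr\hat S(\cF_{e,\tau})(\rho)=\Tr[(1_{B'}\otimes e)\,W_S(\rho\otimes\tau)]. \]
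For any states $\tau,\tau'$ the map $\cF_{e,\tau}+\cF_{1-e,\tau'}$ is a channel, so $p(e,\tau)+p(1-e,\tau')=1$. Hence $p(e,\tau)$ is independent of $\tau$. Product states span a dense subspace of the trace class, so $W_S$ is semicausal.

By Lemma \ref{lem:semi} there is a comb $K$ with $K(\sigma)=W_S$. We show that $S=K$ for any such comb, which proves both claims. Let $\Phi:AX\to A'X'$ be a channel. By \eqref{eq:tele},
\begin{equation}\label{eq:agree}
\hat S(\Phi\Ad_P)=L_{\Phi,P}(W_S)=K(\Phi\Ad_P).
\end{equation}
Put $Q=1-P$. For $t>0$, expanding both sides verifies that
\[ \Ad_P+\Ad_{\sqrt t\,1+Q/\sqrt t}=(1+t)\,\mathrm{id}+(1+t^{-1})\Ad_Q . \]
Compose with $\Phi$, apply $\hat S$, and evaluate on a state $\rho$ of $BX$. The second term on the left gives a positive operator, so \eqref{eq:agree} yields
\begin{equation}\label{eq:ineq}
K(\Phi\Ad_P)(\rho)\leq(1+t)\,S(\Phi)(\rho)+(1+t^{-1})\,\hat S(\Phi\Ad_Q)(\rho).
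\end{equation}
The map $\Phi\Ad_P+\Phi\Ad_Q$ is a channel. The positive operator $\hat S(\Phi\Ad_Q)(\rho)$ therefore has trace $1-\Tr K(\Phi\Ad_P)(\rho)$, which tends to zero by \eqref{eq:lim}. Taking the limit over $P$ in \eqref{eq:ineq}, and then letting $t\to0$, gives
\[ K(\Phi)(\rho)\leq S(\Phi)(\rho). \]
Both sides have trace one, so they are equal. The multi-party statement follows by taking restrictions.
\end{proof}

Together with Corollary \ref{cor:pc}, this proves Theorem B. It also shows that the linearity, complete positivity and normality postulated in \cite{CTU} are, for channels between Hilbert spaces, consequences of local applicability.

\section{Representation by Loop-Free Processes}

We now determine which processes occur as $W_S$.

\begin{definition}
Let $W:BA_1'\dots A_n'\to B'A_1\dots A_n$ be a channel. For a non-empty $J\subseteq\{1,\dots,n\}$, let $W^J$ be $W$ followed by the trace over all outputs except the $A_j$ with $j\in J$. \emph{Condition $J$} is that
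\[ W^J(\rho\otimes\tau_1\otimes\dots\otimes\tau_n)=0 \]
for all trace-class inputs such that $\Tr\tau_j=0$ for every $j\in J$. The channel is \emph{loop-free} if it satisfies every such condition. A unitary $U$ is loop-free if $\Ad_U$ is.
\end{definition}

Condition $\{j\}$ is semicausality for party $j$. In finite dimension these conditions are the known linear constraints on process matrices \cite{OCB,ABC,OG}, written for the channel rather than its Choi operator; compare also the parity-erasure principle of \cite{LO}. The finite-dimensional correspondence between unitary supermaps and unitary processes is due to \cite{AFNB}. In infinite dimension one must show that the conditions suffice to insert arbitrary operations. We insert them one at a time.

\begin{lemma}\label{lem:reduce}
Let $K:[A_1,A_1']\to[BA_2'\dots A_n',B'A_2\dots A_n]$ be a comb of channels, and let $W=K(\sigma)$. For a channel $\Phi:A_1X\to A_1'X'$, regard $K(\Phi)$ as a channel with parties $2,\dots,n$, and with $BX,B'X'$ in place of $B,B'$. The following are equivalent.
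\begin{enumerate}
\item[(a)] $W$ is loop-free.
\item[(b)] $K(\Phi)$ is loop-free for every channel $\Phi$.
\item[(c)] $K(\Ad_\phi)$ is loop-free for every unitary $\phi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $K$ is a comb, $W$ satisfies condition $\{1\}$. Its other conditions come in pairs $J$ and $J\cup\{1\}$, with $J\subseteq\{2,\dots,n\}$ non-empty. Fix such a $J$.

By a \emph{test} we mean the following operation. Insert trace-class operators at $B,A_2',\dots,A_n'$, traceless for the parties in $J$. Apply $\Tr(c\,\cdot)$ to the outputs in $J$, for some bounded operator $c$. Trace out $B'$ and the remaining $A_k$ with $k\geq2$. A test turns $W$ into a map $D:A_1'\to A_1$, and turns $K(\cF)$ into a map $D_\cF:X\to X'$. These are linear combinations of CP maps. A test commutes with any CP comb $L$ on $[A_1',A_1]$, so
\begin{equation}\label{eq:test}
D_{L(\sigma)}=L(D).
\end{equation}
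Condition $J$ for $K(\Phi)$ says that $\Tr\circ D_\Phi=0$ for every test. Conditions $J$ and $J\cup\{1\}$ for $W$ say that, for every test, $\Tr\circ D=0$ and $D$ vanishes on traceless operators. Together they say that
\begin{equation}\label{eq:const}
D(\tau)=(\Tr\tau)\,\lambda\quad\text{for some trace-class $\lambda$ with }\Tr\lambda=0 .
\end{equation}

Assume (a). In $\Tr L_{\Phi,P}(D)(\xi)$, both outputs of the channel $\Phi$ are traced out, by \eqref{eq:const}. This leaves the operator $(\Tr\xi)1$ on $\mathbb C^r$. Equations \eqref{eq:tele} and \eqref{eq:test} then give
\[ \Tr D_{\Phi\Ad_P}(\xi)=(\Tr\xi)\,\langle\Omega|\lambda\otimes1|\Omega\rangle=(\Tr\xi)\Tr(P\lambda). \]
As $P$ increases, the left side tends to $\Tr D_\Phi(\xi)$ by \eqref{eq:lim}, and the right side tends to zero. This proves (b), and (b) implies (c).

Assume (c). Take a projection $e$ on $A_1$, a unitary $g$ on $A_1'$, and a pure state $\tau$ on $A_1'$. Consider the unitary
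\[ \phi=\sigma\circ\big(e\otimes g+(1-e)\otimes1\big):A_1A_1'\to A_1'A_1 . \]
Preparing $\tau$ at the environment input of $\Ad_\phi$, and tracing out its environment output, gives $\cF_{e,g\tau g^\dagger}+\cF_{1-e,\tau}$. By \eqref{eq:test},
\[ 0=\Tr D_{\Ad_\phi}(\tau)=\Tr[e\,D(g\tau g^\dagger)]+\Tr[(1-e)D(\tau)]. \]
The case $g=1$ gives $\Tr D(\tau)=0$. Subtracting this case and varying $e$ gives $D(g\tau g^\dagger)=D(\tau)$. So $D$ takes a single traceless value on pure states, and \eqref{eq:const} follows by linearity and continuity.
\end{proof}

\begin{theorem}\label{thm:rep}
Let $\bC$ be $\QC$ or $\bU$. The map $S\mapsto W_S$ is a bijection from the polyslots $[A_1,A_1']\dots[A_n,A_n']\to[B,B']$ on $\bC$ to the loop-free morphisms $BA_1'\dots A_n'\to B'A_1\dots A_n$ of $\bC$.
\end{theorem}
\begin{proof}
In both categories polyslots are single-party representable, and a comb is determined by its value on $\sigma$ (Theorems \ref{thm:groupoid}--\ref{thm:channels}). Two polyslots which agree on $(\sigma,\dots,\sigma)$ thus agree on $(\phi_1,\sigma,\dots,\sigma)$, then on $(\phi_1,\phi_2,\sigma,\dots,\sigma)$, and so on. This proves injectivity.

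We identify the image by induction on $n$. For $n=0$ both sides are $\bC(B,B')$. When $\bC=\bU$, Lemma \ref{lem:reduce} is applied to the channel comb induced by a unitary comb.

Let $S$ be a polyslot and put $K=S(-,\sigma,\dots,\sigma)$. Each $K(\phi_1)$ is the internal process of the polyslot $S(\phi_1,-,\dots,-)$, so it is loop-free by induction. By Lemma \ref{lem:reduce}, $W_S$ is loop-free.

Conversely, let $W$ be loop-free. Condition $\{1\}$ and Lemma \ref{lem:semi} give a comb $K$ in $\bC$ with $K(\sigma)=W$. Each $K(\phi_1)$ is loop-free by Lemma \ref{lem:reduce}. By induction it is the internal process of a unique polyslot $S^{\phi_1}$ with $n-1$ inputs. Define
\[ S(\phi_1,\dots,\phi_n)=S^{\phi_1}(\phi_2,\dots,\phi_n). \]
Then $W_S=W$, and $S$ is a comb in each of $\phi_2,\dots,\phi_n$. It remains to treat $\phi_1$.

Let $L$ be a comb on the environment of $\phi_1$. Since combs compose, $L\circ S^{\phi_1}$ is single-party representable. Its internal process is $L(K(\phi_1))=K(L(\phi_1))$, so injectivity gives $L\circ S^{\phi_1}=S^{L(\phi_1)}$. Hence $S$ is locally applicable in $\phi_1$. On $\QC$ it is then a comb in $\phi_1$ by Theorem \ref{thm:channels}. On $\bU$, formula \eqref{eq:pc} for $S^{\phi_1}$ is linear in $K(\phi_1)$, and so in $\phi_1$. Theorem \ref{thm:unitary} then shows that $S$ is a comb in $\phi_1$.
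\end{proof}

This is Theorem C. It implies that a unitary supermap in any dimension can also accept noisy operations.

\begin{corollary}
For each polyslot $S$ on $\bU$ there is a unique polyslot $\tilde S$ on $\QC$ such that $\tilde S(\Ad_{\phi_1},\dots,\Ad_{\phi_n})=\Ad_{S(\phi_1,\dots,\phi_n)}$ for all unitaries $\phi_i$.
\end{corollary}
\begin{proof}
The internal process of $\tilde S$ must be $\Ad_{W_S}$, and Theorem \ref{thm:rep} provides exactly one such polyslot. To verify the equation, replace the swaps by the $\phi_i$ one at a time. At each step, the restriction of $\tilde S$ and the channel comb induced by the restriction of $S$ agree on $\sigma$. They are therefore equal by Theorem \ref{thm:channels}.
\end{proof}

\section{Application: Two-Party Unitary Supermaps of Arbitrary Dimension}

The quantum switch is a polyslot on Hilbert spaces of any dimension \cite{WC}. We show that every two-party polyslot on $\bU$ likewise controls two orders coherently. In finite dimension this is the theorem of Barrett, Lorenz and Oreshkov \cite{BLO} and of Yokojima, Quintino, Soeda and Murao \cite{YQSM}.

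\begin{theorem}
Let $S:[A,A'][C,C']\to[B,B']$ be a polyslot on $\bU$. There are orthogonal decompositions $B=B_1\oplus B_2$ and $B'=B_1'\oplus B_2'$ for which
\[ S(\phi,\psi)=(w_1\,\psi\,v_1\,\phi\,u_1)\oplus(w_2\,\phi\,v_2\,\psi\,u_2). \]
Here $u_1:B_1\to M_1A$, $v_1:M_1A'\to N_1C$ and $w_1:N_1C'\to B_1'$ are unitaries, and likewise $u_2,v_2,w_2$ with the parties exchanged. One summand may be absent.
\end{theorem}
\begin{proof}
Put $W=W_S$, which is loop-free. For bounded operators $a$ on $A$ and $c$ on $C$, the operators $\alpha(a)=W^\dagger aW$ and $\gamma(c)=W^\dagger cW$ commute. The single-party conditions say that $\alpha(a)$ acts only on $BC'$ and that $\gamma(c)$ acts only on $BA'$. For trace-class $\tau$ on $C'$ and $\mu$ on $A'$, define bounded operators on $B$ by
\[ \alpha_\tau(a)=\Tr_{C'}[\alpha(a)\tau],\qquad\gamma_\mu(c)=\Tr_{A'}[\gamma(c)\mu]. \]
Pairing $\alpha(a)\gamma(c)$ with $\mu\otimes\tau$ gives $\alpha_\tau(a)\gamma_\mu(c)$, and similarly in the other order. These operators therefore commute, and the two-party condition reads
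\begin{equation}\label{eq:zero}
\alpha_\tau(a)\gamma_\mu(c)=0\quad\text{whenever }\Tr\tau=\Tr\mu=0 .
\end{equation}

Let $\mathcal M$ be the von Neumann algebra generated by the self-adjoint family of all $\alpha_\tau(a)$. Its commutant $\mathcal M'$ contains every $\gamma_\mu(c)$. Let $B_2$ be the closed span of the vectors $m\,\alpha_\tau(a)\xi$ with $m\in\mathcal M$, $\xi\in B$ and $\Tr\tau=0$, and let $B_1=B_2^\perp$.

The space $B_2$ is invariant under both $\mathcal M$ and $\mathcal M'$. Its projection $R$ thus commutes with every $\alpha_\tau(a)$ and $\gamma_\mu(c)$, so $R\otimes1$ commutes with every $\alpha(a)$ and $\gamma(c)$. Hence $W(R\otimes1)W^\dagger$ commutes with all operators on $A$ and on $C$, and equals $R'\otimes1_{AC}$ for a projection $R'$. With $B_2'$ the range of $R'$ and $B_1'$ its complement, we obtain
\[ W=W_1\oplus W_2,\qquad W_k:B_kA'C'\to B_k'AC\ \text{ unitary.} \]

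On $B_1$ we have $\alpha_\tau(a)=0$ for traceless $\tau$, so $\alpha(a)$ acts trivially on both $A'$ and $C'$. Lemma \ref{lem:semi}, with $A'C'$ in the role of $A'$, factors $W_1$ into unitaries $u_1:B_1\to M_1A$ and $U:M_1A'C'\to B_1'C$. Since $\gamma(c)$ acts trivially on $C'$, so does $U^\dagger cU$. A second use of the lemma factors $U$ into $v_1$ and $w_1$.

On $B_2$ we have $\gamma_\mu(c)=0$ for traceless $\mu$, by \eqref{eq:zero}. The same argument with the parties exchanged factors $W_2$.

The direct sum in the statement is locally applicable and linear in each argument, so it is a polyslot by Theorem \ref{thm:unitary}. Its internal process is $W$, so it equals $S$ by Theorem \ref{thm:rep}.
\end{proof}

\section{Summary}

The reconstruction of quantum supermaps from circuit structure does not depend on channel-state duality.
\begin{itemize}
\item On any symmetric monoidal groupoid, slots are combs up to idle wires. On path-contraction groupoids they are characterised by the equation $S(\alpha\beta^{-1}\gamma)=S(\alpha)S(\beta)^{-1}S(\gamma)$, and they need not be combs.
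\item On unitaries of any dimension, polyslots, single-party representable supermaps and path-contraction supermaps coincide, and correspond to loop-free unitaries.
\item On channels of any dimension, locally-applicable transformations, polyslots and single-party representable supermaps coincide, and correspond to loop-free channels.
\end{itemize}
Several questions remain open.
\begin{itemize}
\item Theorem \ref{thm:channels} uses finite-rank projections. Its proof does not cover channels between von Neumann algebras of type II or III, which would be needed for field theory.
\item For groupoids which are not weakly cancellative, Theorem \ref{thm:groupoid} gives only necessary conditions for being a slot.
\item We have treated supermaps acting on processes. It remains to find loop-free descriptions of infinite-dimensional maps which act on supermaps.
\end{itemize}

\appendix

\section{Semicausal Processes}\label{app:semi}

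We prove Lemma \ref{lem:semi} by the argument of \cite{ESW}, which needs no bound on dimension. Let $\Tr_{B'}\circ W=\Lambda\otimes\Tr_{A'}$. Choose a minimal Stinespring isometry $V:B\to MA$ for $\Lambda$. Thus $\Lambda=\Tr_M\circ\Ad_V$, and the vectors $aV\xi$, with $a$ bounded on $A$ and $\xi\in B$, span a dense subspace of $MA$. By minimality, $M$ is separable or finite-dimensional whenever $A$ and $B$ are.

Let $U:BA'\to NB'A$ be a Stinespring isometry for $W$. Both $V\otimes1_{A'}$ and $U$ dilate $\Lambda\otimes\Tr_{A'}$, so the assignment
\[ a(V\xi\otimes\eta)\longmapsto aU(\xi\otimes\eta) \]
preserves inner products. It extends to an isometry $MA'A\to NB'A$ which commutes with all operators on $A$. This isometry therefore has the form $Y\otimes1_A$, and
\[ U=(Y\otimes1_A)(V\otimes1_{A'}). \]
Hence $W=K(\sigma)$ for the comb with $u=\Ad_V$ and $v=\Tr_N\circ\Ad_Y$.

If $W=\Ad_U$ with $U$ unitary, take $N=\mathbb C$. Surjectivity of $U$ makes $Y$ unitary. Then $V\otimes1=(Y^\dagger\otimes1)U$ is unitary, and so is $V$. Thus $U$ is no-pathing in $\bU$. \qed

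\section{Extension to Completely Positive Maps}\label{app:ext}

We prove Lemma \ref{lem:ext}. Given channels $\Phi_0,\Phi_1:AX\to A'X'$, let $\Phi$ measure an extra environment qubit and apply $\Phi_i$ on outcome $i$. Preparing that qubit in the state $\mathrm{diag}(t,1-t)$ is a comb on the environment, so
\[ S(t\Phi_0+(1-t)\Phi_1)=S(\Phi)\big(\,\cdot\otimes\mathrm{diag}(t,1-t)\big). \]
The right side is affine in $t$, so $S$ preserves convex combinations. The coefficients of any real linear relation between channels sum to zero, so a non-trivial relation can be rearranged into an equality of convex combinations. Hence $S$ extends linearly to the real span of the channels. This extension still commutes with channel combs on the environment, including tensoring with a state.

Let $\pi_i=|i\rangle\langle i|$ be the basis states of a flag qubit in the environment output. If $\cF$ is CP and trace non-increasing, choose a CP map $\cG$ for which $\cF+\cG$ is a channel. Then
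\begin{equation}\label{eq:flag}
\cF\otimes(\pi_0-\pi_1)=(\cF\otimes\pi_0+\cG\otimes\pi_1)-(\cF+\cG)\otimes\pi_1
\end{equation}
is a difference of channels. Every CP map on the trace class is bounded, and so is a multiple of a trace non-increasing one. For any CP map we may therefore define
\[ \hat S(\cF)=\langle0|\,S\big(\cF\otimes(\pi_0-\pi_1)\big)\,|0\rangle . \]
This is additive and positively homogeneous, commutes with channel combs on the environment, and equals $S(\cF)$ when $\cF$ is a channel. The last term of \eqref{eq:flag} is sent by $S$ to $S(\cF+\cG)\otimes\pi_1$, which contributes nothing. So for trace non-increasing $\cF$,
\[ \hat S(\cF)=\langle0|\,S(\cF\otimes\pi_0+\cG\otimes\pi_1)\,|0\rangle, \]
which is CP. By homogeneity, $\hat S$ sends all CP maps to CP maps.

Finally, take a comb on the environment with CP components $f_0,g_0$, which after rescaling are trace non-increasing. Complete them to instruments $(f_0,f_1)$ and $(g_0,g_1)$, and let $L_{ij}$ be the comb with components $f_i,g_j$. The map $\cF\mapsto\sum_{ij}L_{ij}(\cF)\otimes\pi_i\otimes\pi_j$ is a comb of channels, with the first flag carried in its memory. Since $\hat S$ commutes with it,
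\[ \sum_{ij}\hat S(L_{ij}(\cF))\otimes\pi_i\otimes\pi_j=\sum_{ij}L_{ij}(\hat S(\cF))\otimes\pi_i\otimes\pi_j . \]
The block $i=j=0$ is the required commutation. \qed

\end{document}
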